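# The Information Carried by Repeated Copies of a Pure State

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

A sender can communicate a choice by preparing $n$ copies of a pure state of dimension $d$. Kak observed that the information so conveyed grows without limit in $n$. We determine its amount. Let $D=\binom{n+d-1}{n}$ and $n\ge d-1$. If the error probability $\varepsilon\le 1/2$ is at least a fixed inverse power of $d$, the largest number of messages is $\varepsilon D$ up to a constant factor. The best previous upper bound was $D/(1-\varepsilon)$. For many copies in high dimension and $1/d\ll\varepsilon\ll1$, the number lies asymptotically between $4\varepsilon D$ and $4e\varepsilon D$, which fixes the information to within 1.45 bits.

**INTRODUCTION**

In communication theory, information belongs to a choice that one party makes and another recovers [1]. Kak [2],[3] applied this view to a pure quantum state. Its von Neumann entropy is zero, yet a sender who selects it from an agreed alphabet conveys information, and more copies allow more to be read. Kak concluded that the amount is potentially infinite, but did not determine it for a given number of copies.

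We ask the following question. The parties agree on $N$ equally likely pure states in $\mathbb C^d$. The sender transmits $n$ copies of one of them, and the receiver may measure all the copies jointly. Let $N^*(n,d,\varepsilon)$ be the largest $N$ for which some alphabet and measurement have average error at most $\varepsilon$. The transaction then carries $\log_2N^*$ bits.

Several answers to related questions are known. Levitin, Toffoli and Walton [4] found of order $n^{(d-1)/2}$ distinguishable states when the same fixed measurement is made on every copy. Tarrach and Vidal [5] studied the mutual information from joint measurements on uniformly distributed qubits. For our question, the random coding argument of Hausladen et al. [6] and a dimension count [7],[8] give

$$\varepsilon D< N^*\le \frac{D}{1-\varepsilon},\qquad D=\binom{n+d-1}{n}. \tag{1}$$

The closest work is that of Kvashchuk et al. [7]. They show that the success probability $D/N$ is attained when $N$ is large enough to support a state $n$-design. Their bound places no restriction on the error when $N\le D$, which is the range needed for reliable communication.

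The two sides of (1) differ by a factor of about $1/\varepsilon$. We prove a new upper bound which shows that the left side is the correct one when $n\ge d-1$ and $\varepsilon$ is not too small in terms of $d$.

**INFORMATION IN IDENTICALLY PREPARED STATES**

Put $m=d-1$. Let $\mathcal S_l$ be the symmetric subspace of $(\mathbb C^d)^{\otimes l}$, with projector $\Pi_l$ and dimension $D_l=\binom{l+m}{m}$, so that $D=D_n$. We use two standard identities [9], the first for the uniform measure on unit vectors:

$$\int (\psi\psi^\dagger)^{\otimes l}\,d\psi=\frac{\Pi_l}{D_l},\qquad \operatorname{Tr}_{\text{last }j}\Pi_{n+j}=\frac{D_{n+j}}{D_n}\,\Pi_n. \tag{2}$$

A *code* consists of unit vectors $\psi_1,\dots,\psi_N\in\mathbb C^d$ and a POVM $\{M_x\}$ on $n$ copies. Write $\Psi_x=\psi_x^{\otimes n}$ and $s_x=\langle\Psi_x|M_x|\Psi_x\rangle$. The error is $1-\frac1N\sum_xs_x$.

The upper bound in (1) follows from $\sum_xs_x\le\sum_x\operatorname{Tr}\Pi_nM_x=D$.

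For the lower bound we recall the argument of [6]. Let $G$ be the Gram matrix of the $\Psi_x$. The square-root measurement has $s_x=((\sqrt G)_{xx})^2$, so its error is at most

$$1-\Big(\tfrac1N\operatorname{Tr}\sqrt G\Big)^2\le 2\Big(1-\tfrac1N\operatorname{Tr}\sqrt G\Big). \tag{3}$$

For independent uniform $\psi_x$, (2) gives $\mathbb E\operatorname{Tr}(G-I)^2=N(N-1)/D$. Since $\sqrt{1+z}\ge1+z/2-z^2/2$ for $z\ge-1$, the mean error is at most $(N-1)/D$. Taking $N=1+\lfloor\varepsilon D\rfloor$ proves the claim.

**Example 1.** Kak considers a choice among 16 polarization states of a photon. Here $D=n+1$. Every alphabet has error at least $1-(n+1)/16$, and some alphabet has error at most $15/(n+1)$.

**Example 2.** Let $n=2$ and let $d$ be a power of 4. There are $d/2+1$ mutually unbiased bases of $\mathbb R^d$ [10]. Take the $N=d^2/2$ vectors of $d/2$ of these bases. The off-diagonal entries of $G$ are $0$ within a basis and $1/d$ between bases. Hence $G$ is the identity on the vectors that sum to zero on each basis, a space of dimension $N(1-1/d)$. By (3) the error is at most $2/d$, although $N/D=d/(d+1)$.

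Thus two copies can nearly attain the upper bound in (1) with vanishing error. The example also shows that large overlaps need not cause errors, since $\sum_{y\ne x}|G_{xy}|^2$ is about $1/2$ for each $x$. Lower bounds on such sums, like those of Welch [11] or the Gaussian energy bounds of Cohn and de Courcy-Ireland [12], therefore do not settle our question.

**TRANSACTIONAL INFORMATION IN MANY COPIES**

Let $B_r=\binom{m+r-1}{r}$, the dimension of the $r$-th symmetric power of $\mathbb C^m$.

**Theorem 1.** *Let $n\ge m\ge1$ and $1\le r\le m$. Every code with error at most $\varepsilon$ satisfies*

$$(1-\varepsilon)\sqrt{N/D}\ \le\ \frac{e^r}{\sqrt{B_r}}+2\cdot18^r\sqrt\varepsilon. \tag{4}$$

**Corollary.** *Let $n\ge d-1$.*

*(a) For each integer $K\ge1$ there is a constant $C_K$, independent of $n$, $d$ and $\varepsilon$, such that*

$$\varepsilon D<N^*\le C_K\,\varepsilon D\qquad\text{whenever } d^{-K}\le\varepsilon\le\tfrac12. \tag{5}$$

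*(b) If $\varepsilon\to0$ and $\log(1/\varepsilon)=o(d)$, then $\log N^*=\log D-(1+o(1))\log(1/\varepsilon)$.*

Part (a) may be read as a statement about discrimination. For $N>C_Kd^{-K}D$, the least possible error lies between $\min\{1/2,\,N/(C_KD)\}$ and $N/D$.

In the limit of many copies the constants are small.

**Theorem 2.** *Suppose that $d\to\infty$, $n/d\to\infty$, $\varepsilon\to0$ and $\varepsilon d\to\infty$. Then*

$$(4-o(1))\,\varepsilon D\le N^*\le(4e+o(1))\,\varepsilon D. \tag{6}$$

**Example 3.** Let the state consist of $q$ qubits, so that $d=2^q$, and require $\varepsilon=2/d$. With $n\ge d-1$ copies, the information is $\log_2D-q+O(1)$ bits. With two copies and $q$ even, Example 2 gives $\log_2D+o(1)$ bits.

The idea of the proof is as follows. Each letter can be displaced in $m$ independent directions. If the letters are easily distinguished, we show that these displacements are nearly independent across letters once about $n/m$ further copies are adjoined. Those copies enlarge the symmetric subspace by only a constant factor, so it has too little room for $Nm$ such vectors. The extra copies are a device of the proof and are not given to the receiver.

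The final step is the rank inequality that underlies the Welch bound [11],[13]. The use of higher-order displacements is in the spirit of the method of multiplicities [14].

**EXCITATIONS IN THE EXTRA COPIES**

Fix a code whose error is exactly $\varepsilon$. This loses nothing, because our inequalities weaken as $\varepsilon$ increases.

Let $Q^{(l)}_{x,a}$ be the projector on $(\mathbb C^d)^{\otimes l}$ onto the states in which exactly $a$ factors lie in $\psi_x^\perp$ and the others are along $\psi_x$. We say that these states have $a$ *excitations*. The projector is a sum of $\binom la$ orthogonal projectors, one for each set of $a$ positions.

The symmetric vectors with $a$ excitations form a space of dimension $B_a$. They are obtained isometrically from $u\in\operatorname{Sym}^a(\psi_x^\perp)$ by

$$u\ \mapsto\ \binom la^{-1/2}\sum_{|A|=a}u_A\otimes\psi_x^{\otimes A^c}, \tag{7}$$

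where $u_A$ denotes $u$ placed in the positions $A$.

An operator $W$ supported on $\mathcal S_{l+l'}$ gives equal weight to all sets of positions of the same size. Therefore

$$\operatorname{Tr}W\big(Q^{(l)}_{x,a}\otimes Q^{(l')}_{x,a'}\big)=\frac{\binom la\binom{l'}{a'}}{\binom{l+l'}{a+a'}}\operatorname{Tr}WQ^{(l+l')}_{x,a+a'}. \tag{8}$$

Now adjoin $j\ge1$ copies, and put $\gamma=D_{n+j}/D_n$. For $0\le k\le j$ define

$$H_k=\operatorname{Tr}_{\text{last }j}\big[\Pi_{n+j}(I\otimes Q^{(j)}_{x,k})\big],\qquad \beta_k=\|H_k\|.$$

By unitary invariance, $\beta_k$ does not depend on $x$.

**Lemma 1.** *We have $\beta_k\le\gamma$. If $(j-1)m\ge n$, then $\beta_1=jm/(n+j)$.*

*Proof.* The $H_k$ are positive, and by (2) their sum is $\gamma\Pi_n$. This gives the first claim.

The operator $H_1$ commutes with $U^{\otimes n}$ for every unitary $U$ that fixes $\psi_x$. Under this group, the subspaces of $\mathcal S_n$ with $a=0,\dots,n$ excitations are irreducible and inequivalent. So $H_1$ is a scalar $h_a$ on each of them. Taking the trace and using (8),

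$$h_a=\frac{j\binom na}{\binom{n+j}{a+1}}\cdot\frac{B_{a+1}}{B_a},\qquad \frac{h_{a+1}}{h_a}=\frac{(n-a)(m+a+1)}{(n-a+j-1)(m+a)}.$$

The ratio is at most 1 when $n-a\le(j-1)(m+a)$, which holds by hypothesis. The largest eigenvalue is therefore $h_0=jm/(n+j)$. ∎

Next we replace the measurement by vectors. Put

$$g_x=M_x\Psi_x/\sqrt{s_x},\qquad b_x=(I-M_x)\Psi_x,$$

with $g_x=0$ if $s_x=0$. The Cauchy–Schwarz inequality gives $g_xg_x^\dagger\le M_x$, and also $(I-M_x)^2\le I-M_x$. Hence

$$\sum_xg_xg_x^\dagger\le I,\qquad\langle g_x|\Psi_x\rangle=\sqrt{s_x},\qquad \Psi_x=\sqrt{s_x}\,g_x+b_x,\qquad\sum_x\|b_x\|^2\le\varepsilon N. \tag{9}$$

Let $P$ be the projector onto the span of the vectors $\psi_x^{\otimes(n+j)}$. The next lemma says that this span contains little weight in which the first $n$ copies agree with a letter while the extra copies disagree with it.

**Lemma 2.** *For $1\le k\le j$,*

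$$X_k:=\sum_x\operatorname{Tr}P\big(\Psi_x\Psi_x^\dagger\otimes Q^{(j)}_{x,k}\big)\le(1+\sqrt{\beta_k})^2\,\varepsilon N. \tag{10}$$

*Proof.* For a family of vectors $v=(v_x)$, put

$$|||v|||^2=\sum_x\operatorname{Tr}P\big(v_xv_x^\dagger\otimes Q^{(j)}_{x,k}\big).$$

This defines a seminorm. By (9) and $s_x\le1$, we have $\sqrt{X_k}\le|||g|||+|||b|||$.

Since $Q^{(j)}_{x,k}\le I-Q^{(j)}_{x,0}$,

$$|||g|||^2\le\operatorname{Tr}P\Big(\sum_xg_xg_x^\dagger\otimes I\Big)-\sum_x\big\|P(g_x\otimes\psi_x^{\otimes j})\big\|^2.$$

The first term is at most $\operatorname{Tr}P\le N$. The range of $P$ contains $\psi_x^{\otimes(n+j)}$, so the $x$-th term of the last sum is at least $|\langle\Psi_x|g_x\rangle|^2=s_x$. Thus $|||g|||^2\le\varepsilon N$.

Since $P\le\Pi_{n+j}$, we also have $|||b|||^2\le\beta_k\sum_x\|b_x\|^2\le\beta_k\varepsilon N$. ∎

**A BOUND ON THE SIZE OF THE ALPHABET**

The following inequality holds for all $n\ge1$ and $d\ge2$.

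**Proposition.** *Let $1\le r\le j$. Every code with error at most $\varepsilon$ satisfies*

$$(1-\varepsilon)\sqrt{\frac N{D_{n+2j}}}\le\frac1{\sqrt{B_r}}+\sqrt\varepsilon\sum_{k=1}^r(1+\sqrt{\beta_k})\,c_k, \tag{11}$$

*where*

$$c_k=\frac{\binom{n+j}k}{B_r}\left[\frac{\theta_k\binom j{r-k}}{\binom jk\binom jr}\right]^{1/2}$$

*and $\theta_k=B_{r-k}$. For $r=1$ one may instead take $\theta_1=(1-1/j)^{j-1}$.*

*Proof.* Put $L=n+2j$. For each $x$, choose an orthonormal basis $u_{x,\alpha}$, $1\le\alpha\le B_r$, of $\operatorname{Sym}^r(\psi_x^\perp)$. Let $t^{(l)}_{x,\alpha}\in\mathcal S_l$ be its image under (7). Put

$$f_y=P(g_y\otimes\psi_y^{\otimes j}).$$

By (9),

$$\sum_yf_yf_y^\dagger\le P,\qquad\langle f_y|\psi_y^{\otimes(n+j)}\rangle=\sqrt{s_y}. \tag{12}$$

Consider the square matrix of order $NB_r$ with entries

$$T_{(y,\alpha),(x,\alpha')}=\big\langle f_y\otimes t^{(j)}_{y,\alpha}\,\big|\,t^{(L)}_{x,\alpha'}\big\rangle.$$

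The vectors on the right lie in $\mathcal S_L$, so $T$ has rank at most $D_L$. With $\|\cdot\|_2$ denoting the Hilbert–Schmidt norm, it follows that

$$|\operatorname{Tr}T|\le\sqrt{D_L}\,\|T\|_2. \tag{13}$$

Group the terms of (7) by the number $k$ of excitations among the first $n+j$ factors. This gives

$$t^{(L)}_{x,\alpha}=\sum_{k=0}^r\sqrt{w_k}\,v_{x,\alpha,k},\qquad w_k=\binom{n+j}k\binom j{r-k}\Big/\binom Lr.$$

Let $R_{x,a}$ be the projector onto the vectors of $\mathcal S_j$ with $a$ excitations relative to $\psi_x$. For fixed $x$ and $k$, the vectors $v_{x,\alpha,k}$ are orthonormal and lie in the range of $Q^{(n+j)}_{x,k}\otimes R_{x,r-k}$. In particular,

$$v_{x,\alpha,0}=\psi_x^{\otimes(n+j)}\otimes t^{(j)}_{x,\alpha}.$$

Write $T=\sum_k\sqrt{w_k}\,T_k$, where $T_k$ is defined like $T$ with $v_{x,\alpha',k}$ on the right.

*The trace.* When $x=y$, the left vector has $r$ excitations in its last $j$ factors, so only $k=0$ contributes. By (12) and $\sqrt{s_x}\ge s_x$,

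$$\operatorname{Tr}T=\sqrt{w_0}\,B_r\sum_x\sqrt{s_x}\ \ge\ \sqrt{w_0}\,B_r(1-\varepsilon)N. \tag{14}$$

*The norm.* Apply Bessel's inequality in $\alpha'$ and then sum over $\alpha$. The $(y,x)$ block of $T_k$ has squared norm at most

$$\big\|Q^{(n+j)}_{x,k}f_y\big\|^2\,\operatorname{Tr}(R_{y,r}R_{x,r-k}).$$

The trace here is at most the rank $B_{r-k}$ of $R_{x,r-k}$. For $r=k=1$ it equals $j\sigma^{j-1}(1-\sigma)$ with $\sigma=|\langle\psi_x|\psi_y\rangle|^2$, and this is at most $(1-1/j)^{j-1}$. Setting $\theta_0=B_r$ and summing over $x,y$ with (12), we obtain

$$\|T_k\|_2^2\le\theta_k\sum_x\operatorname{Tr}PQ^{(n+j)}_{x,k}.$$

For $k=0$ the sum equals $N$. For $k\ge1$, identity (8) with $W=P$ shows that it equals $X_k\binom{n+j}k/\binom jk$. Lemma 2 and the triangle inequality now give

$$\|T\|_2\le\sqrt{w_0B_rN}+\sqrt{\varepsilon N}\sum_{k=1}^r(1+\sqrt{\beta_k})\left[\frac{w_k\theta_k\binom{n+j}k}{\binom jk}\right]^{1/2}. \tag{15}$$

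Insert (14) and (15) into (13), and divide by $B_r\sqrt{w_0ND_L}$. Since $w_k/w_0=\binom{n+j}k\binom j{r-k}/\binom jr$, the result is (11). ∎

**CHOICE OF THE NUMBER OF EXTRA COPIES**

The cost of adjoining $l$ copies is

$$\frac{D_{n+l}}{D_n}=\prod_{a=1}^l\Big(1+\frac m{n+a}\Big)\le e^{lm/n}. \tag{16}$$

*Proof of Theorem 1.* Take $p=\lfloor n/m\rfloor\ge1$ and $j=rp$. By (16) and Lemma 1,

$$D_{n+2j}\le e^{2r}D,\qquad\beta_k\le e^r.$$

Since $n\le2pm$ and $r\le m$, we have $n+j\le3pm$. Hence $\binom{n+j}k\le(3pm)^k/k!$.

Divide the $j$ positions into $r$ blocks of size $p$. Choosing $k$ blocks and one position from each shows that $\binom jk\ge p^k\binom rk$. Also $j-a+1\ge p(r-a+1)$ for $a\ge1$, so

$$\frac{\binom j{r-k}}{\binom jr}=\prod_{a=r-k+1}^r\frac a{j-a+1}\le p^{-k}\binom rk.$$

The bracket in $c_k$ is therefore at most $p^{-2k}B_{r-k}$. Finally,

$$\frac{B_r}{B_{r-k}}=\prod_{a=r-k+1}^r\frac{m+a-1}a\ge\frac{m^k}{k!\binom rk}.$$

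Combining these estimates,

$$c_k\le\frac{(3m)^k}{k!}\cdot\frac{\sqrt{B_{r-k}}}{B_r}\le3^k\binom rk,\qquad\sum_{k=1}^rc_k\le4^r.$$

Substituting in (11),

$$(1-\varepsilon)\sqrt{N/D}\le e^r\big[B_r^{-1/2}+(1+e^{r/2})\,4^r\sqrt\varepsilon\,\big].$$

This implies (4), because $4e^{3/2}<18$. ∎

*Proof of the Corollary.* The lower bounds come from (1).

(a) If $m\ge K$, take $r=K$ in (4) and use

$$B_K\ge\frac{m^K}{K!}\ge\frac{d^K}{2^KK!}\ge\frac1{2^KK!\,\varepsilon}.$$

If $m<K$, then $\varepsilon\ge K^{-K}$, and (1) gives $N^*\le2D\le2K^K\varepsilon D$.

(b) Put $\lambda=\ln(1/\varepsilon)$ and $r=\lceil\lambda/\ln(m/\lambda)\rceil$. Since $\lambda\to\infty$ and $m/\lambda\to\infty$, we have $r=o(\lambda)$, and eventually $r\le\lambda\le m$. Then

$$B_r\ge(m/r)^r\ge(m/\lambda)^r\ge1/\varepsilon.$$

So (4) gives $N^*\le e^{O(r)}\varepsilon D=\varepsilon^{1-o(1)}D$. ∎

*Proof of Theorem 2.* For the upper bound, take $r=1$ and $j=\lceil n/m\rceil+1$. Then $j\to\infty$, $jm/n\to1$ and $j/n\to0$. Lemma 1 gives $\beta_1\to1$, and (16) gives $D_{n+2j}\le(e^2+o(1))D$. Moreover,

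$$c_1=\frac{n+j}{mj}\,(1-1/j)^{(j-1)/2}\to e^{-1/2}.$$

Since $m^{-1/2}=o(\sqrt\varepsilon)$, inequality (11) becomes $\sqrt{N/D}\le(2\sqrt e+o(1))\sqrt\varepsilon$, as required.

The lower bound is the random coding calculation of [6], carried to fourth order. For $z=\tau^2-1$ with $\tau\ge0$,

$$1+\frac z2-\frac{z^2}8+\frac{z^3}{16}-\sqrt{1+z}=\frac{(\tau-1)^4(\tau^2+4\tau+5)}{16}\le\frac{5z^4}{16}. \tag{17}$$

Choose the letters independently and uniformly, and put $F=G-I$ and $\delta=N/D$. The diagonal of $F$ is zero. From (2),

$$\mathbb E\operatorname{Tr}F^2\le N\delta,\qquad\mathbb E\operatorname{Tr}F^3=N(N-1)(N-2)/D^2\ge0.$$

The terms of $\operatorname{Tr}F^4$ involve four, three or two distinct letters. Their means are $D^{-3}$, $D^{-2}$ and $D_{2n}^{-1}$ respectively, and they number at most $N^4$, $2N^3$ and $N^2$. Hence

$$\mathbb E\operatorname{Tr}F^4\le N\big(\delta^3+2\delta^2+\delta D/D_{2n}\big).$$

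For $n\ge m$ we have

$$\frac D{D_{2n}}=\prod_{a=1}^m\frac{n+a}{2n+a}\le(2/3)^m.$$

Apply (17) to the eigenvalues of $F$. By (3), the mean error is at most $(\frac14+o(1))\delta$ when $\delta\to0$. Taking $N=\lfloor(4-\eta)\varepsilon D\rfloor$ for any fixed $\eta\in(0,4)$ completes the proof. ∎

**DISCUSSION**

The unbounded information that Kak attributed to a pure state has a definite value at each finite number of copies. In the range (5) it is

$$\log_2\binom{n+d-1}{n}-\log_2\frac1\varepsilon+O_K(1)\quad\text{bits}.$$

The second term cannot be removed by any agreement between the parties on alphabet or measurement. A random alphabet is optimal up to a bounded number of bits, and under the hypotheses of Theorem 2 it is within $\log_2e+o(1)$ bits of the best. The result is related to the strict density inequalities of Balian–Low type [15], which prevent a stable system of coherent states from filling phase space. Here the hypothesis is only a small average error, and the unused fraction tends to one in high dimension.

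The improvement over (1) is an effect of large dimension. For a single photon, Theorem 1 adds nothing to (1). Some condition on the number of copies is necessary, as Example 2 shows. For $n<d$ and $\varepsilon\le1/2$, the Proposition with $r=j=1$ still gives $N^*/D=O(d/n^2+\varepsilon d/n)$, but we have no matching construction in that range. We have also not determined the exact constant between $4$ and $4e$ in (6), or the corresponding loss when information is measured by mutual information instead of reliably decoded messages.
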